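\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gh}{\mathcal{GH}}
\newcommand{\grsp}{\mathscr{M}}
\newcommand{\cloud}{\mathscr{C}}
\newcommand{\nbd}{\mathscr{N}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Retracts of Gromov--Hausdorff spaces]
{Length spaces as retracts of Gromov--Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

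\begin{abstract}
A cloud is the class of all metric spaces at finite Gromov--Hausdorff distance from a given one. We first prove that every ball in every cloud contains all sufficiently small complete length spaces as Lipschitz retracts of neighborhoods of a fixed radius. Hence no non-empty open subset of a cloud is locally simply connected or topologically homogeneous. The same construction shows that the Gromov--Hausdorff space of compact metric spaces, although homeomorphic to $\ell^2$, is not an absolute Lipschitz retract, and is neither uniformly homeomorphic nor coarsely equivalent to any Banach space. We then realize every complete length space isometrically as a strong deformation retract of a cloud. This determines the homotopy types of clouds completely: they are exactly those of complete length spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, metric spaces are non-empty, $\gh$ stands for the Gromov--Hausdorff distance, and spaces at distance zero are identified. The \emph{cloud} $\cloud(X)$ of a metric space $X$ consists of all metric spaces $E$ with $\gh(X,E)<\infty$. The compact metric spaces form the \emph{Gromov--Hausdorff space} $\grsp$, which lies in the cloud of a point.

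This paper answers two questions on clouds. Are they locally as regular as $\grsp$? Which homotopy types do they have? Both answers come from one construction, which exhibits an arbitrary complete length space as a retract. It also gives new information on the metric of $\grsp$ itself.

We need a few conventions. Let $\dens X$ be the least infinite cardinal $\kappa$ such that $X$ has a dense subset of cardinality at most $\kappa$. A cloud is a proper class, and continuity of maps on it is meant in the $\epsilon$--$\delta$ sense. For an infinite cardinal $\kappa$, the spaces $E\in\cloud(X)$ with $\dens E\le\kappa$ form an ordinary metric space $\cloud_\kappa(X)$. None of our constructions raises density. Thus the theorems below also hold for $\cloud_\kappa$, whenever $\kappa$ bounds the densities of the given spaces.

A \emph{length space} is a metric space in which the distance between two points is the infimum of the lengths of curves joining them. A \emph{finite metric graph} is a finite connected graph with positive edge lengths and its path metric. A space is \emph{locally simply connected at $z$} if every neighborhood $O$ of $z$ contains a neighborhood of $z$ whose loops are all null-homotopic in $O$.

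The topology of $\grsp$ is now well understood. Ishiki \cite{Ish22} constructed Hilbert cubes of branching geodesics in $\grsp$. He recently proved that $\grsp$ is an absolute retract homeomorphic to $\ell^2$ \cite{Ish26}. On the metric side, Fukano embedded every compact metric space isometrically into $\grsp$ \cite{Fuk1}, and every metric space isometrically into some cloud \cite{Fuk2}. An embedding alone does not obstruct local contractibility of the ambient space, but a retraction can. Our first theorem provides retractions.

\begin{thm}\label{thm:local}
Let $X$ be a metric space, $\epsilon\in(0,\infty)$ and $\eta\in(0,1]$. Put $r=10^{-5}\eta\epsilon$. Let $M$ be a complete length space of diameter at most $r$. Then there is an isometric embedding $\sigma\colon M\to\cloud(X)$ such that the open $r$-neighborhood $\nbd$ of $\sigma(M)$ has the following properties:
\begin{enumerate}
\item $\nbd$ lies in the open $\epsilon$-ball centered at $X$;
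\item there is a $(1+\eta)$-Lipschitz map $\pi\colon\nbd\to M$ with $\pi\circ\sigma=\id_M$.
\end{enumerate}
If $X$ is compact and $M$ is a finite metric graph, then $\sigma$ can be chosen so that its values are finite metric spaces.
\end{thm}

It follows that the theorem of \cite{Ish26} fails everywhere once compactness is dropped.

\begin{thm}\label{thm:wild}
Every non-empty open subset $O$ of a cloud contains a point at which it is not locally simply connected. It also contains a point with arbitrarily small contractible neighborhoods. In particular, $O$ is not topologically homogeneous, and no non-empty open subset of any $\cloud_\kappa(X)$ is an absolute neighborhood retract.
\end{thm}

For example, the space of all bounded separable metric spaces is not homeomorphic to a Hilbert space of any weight.

The radius $r$ in Theorem \ref{thm:local} does not depend on $M$. Because of this, the theorem also applies to the uniform and large-scale geometry of $\grsp$. Klibus \cite{Kli} showed that balls of $\grsp$ centered at the one-point space are \emph{weakly convex}, that is, any two of their points are joined by some geodesic of $\grsp$ inside the ball. We will see that general balls are not. Call a map $f$ \emph{controlled} if $d(f(x),f(y))\le\omega(d(x,y))$ for all $x,y$ and some non-decreasing $\omega\colon[0,\infty)\to[0,\infty)$.

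\begin{thm}\label{thm:compact}
Let $O$ be a non-empty open subset of $\grsp$, and let $C$ be a convex subset of a normed space.
\begin{enumerate}
\item There are no uniformly continuous maps $i\colon O\to C$ and $j\colon C\to\grsp$ such that $j\circ i$ is the inclusion.
\item There are no controlled maps $i\colon\grsp\to C$ and $j\colon C\to\grsp$ such that $j\circ i$ is at bounded distance from the identity.
\item The set $O$ contains a ball that is not simply connected, and a ball that is not weakly convex.
\end{enumerate}
In particular, $\grsp$ is not an absolute Lipschitz retract, and it is neither uniformly homeomorphic nor coarsely equivalent to any Banach space.
\end{thm}

We turn to the global topology. Gromov \cite[$3.11\frac12_{+}$]{Gro} stated without proof that clouds are complete and contractible. Bogatyy and Tuzhilin \cite{BT} proved completeness, and Borzov, Ivanov and Tuzhilin \cite{BIT} proved that clouds are length spaces. Contractibility is treated as a conjecture in \cite{BBRT} and recorded as open in \cite{Mik1}. Mikhailov \cite{Mik2} established it for the clouds of normed spaces. We show that the results of \cite{BT} and \cite{BIT} are the only restrictions on the homotopy type of a cloud.

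\begin{thm}\label{thm:global}
For every complete length space $M$ there are a metric space $T$ with $\card(T)\le\dens M$, an isometric embedding $\sigma\colon M\to\cloud(T)$, a $1$-Lipschitz map $\pi\colon\cloud(T)\to M$, and a continuous map $H\colon\cloud(T)\times[0,1]\to\cloud(T)$ such that:
\begin{enumerate}
\item $\pi\circ\sigma=\id_M$;
\item $H(E,0)=E$ and $H(E,1)=\sigma(\pi(E))$ for all $E$;
\item each map $H(\cdot,t)$ is $80$-Lipschitz and fixes $\sigma(M)$ pointwise.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:class}
The following statements hold.
\begin{enumerate}
\item A metric space is isometric to a $1$-Lipschitz retract of a cloud if and only if it is a complete length space.
\item A topological space is homotopy equivalent to a cloud if and only if it is homotopy equivalent to a complete length space.
\item Every Peano continuum, and every connected CW complex of any cardinality, is homotopy equivalent to a cloud.
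\end{enumerate}
\end{cor}

Thus every group is the fundamental group of a cloud. The Hawaiian earring shows that a cloud need not even have the homotopy type of a CW complex.

\begin{rmk}
The spaces $T$ that we construct are in general neither proper nor geodesic. We do not classify the homotopy types of the clouds of proper geodesic spaces.
\end{rmk}

Our starting point is the method of \emph{identifiers} from \cite{Ish22}. There, a parameter is written into the side lengths of a telescope of triangles. The telescope is attached to a given space in such a way that it can be recognized, and the parameter can be read off. We need identifiers that remain readable after a Gromov--Hausdorff perturbation. The closest earlier construction is that of Fukano \cite{Fuk2}, who writes truncated coordinates on geometrically growing copies of a rigid graph. Our identifiers are deliberately not rigid. By a theorem of Berestovski\u\i\ and Plaut \cite{BP}, $M$ is the quotient of an $\rr$-tree $V$ by a group $G$. We record a point of $V$ on an identifier whose symmetry group is exactly $G$. A perturbed identifier still determines a weighted circumcenter in $V$ up to the action of $G$, and hence a point of $M$.

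Section \ref{sec:pre} collects facts on trees and on the Gromov--Hausdorff distance. Section \ref{sec:const} builds the identifiers and their telescopes. Theorems \ref{thm:local}, \ref{thm:wild} and \ref{thm:compact} are proved in Section \ref{sec:local}. Theorem \ref{thm:global} and Corollary \ref{cor:class} are proved in Section \ref{sec:global}. Section \ref{sec:table} lists the notation.

\section{Preliminaries}\label{sec:pre}

\subsection{Generalities}
We write $d$ for any metric that is clear from the context, $B(x,r)$ for a closed ball, and $\|\cdot\|$ for the supremum norm. We put $\nn=\{1,2,\dots\}$. A pseudometric space is identified with its metric quotient.

An \emph{$\rr$-tree} is a geodesic space in which every geodesic triangle is a tripod. In an $\rr$-tree, $[v,v']\subset[a,v]\cup[a,v']$ for all points $a,v,v'$. The next lemma is a weighted form of the classical existence of circumcenters.

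\begin{lem}\label{lem:center}
Let $A$ be a non-empty subset of a complete $\rr$-tree $B$, and let $c\colon A\to\rr$. Assume that $F(w)=\sup_{a\in A}(d(w,a)-c(a))$ is finite on $B$. Then there is $p\in B$ such that
\[
F(w)=F(p)+d(w,p)\qquad(w\in B).
\]
\end{lem}
\begin{proof}
The function $F$ is $1$-Lipschitz and bounded below. Put $m=\inf F$. Given $v,v'\in B$, put $s=(F(v)-F(v')+d(v,v'))/2$. Then $0\le s\le d(v,v')$, so there is $w\in[v,v']$ with $d(v,w)=s$. For every $a\in A$, the point $w$ lies on $[a,v]$ or on $[a,v']$. Hence
\[
m\le F(w)\le\max\{F(v)-s,\ F(v')-d(v,v')+s\}.
\]
Both entries of the maximum equal $(F(v)+F(v')-d(v,v'))/2$. Thus $d(v,v')\le F(v)+F(v')-2m$. A minimizing sequence therefore converges to a point $p$ with $F(p)=m$, and $F(v)\ge m+d(v,p)$ for all $v$. The reverse inequality holds because $F$ is $1$-Lipschitz.
\end{proof}

\subsection{Tree covers}

\begin{df}\label{df:cover}
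Let $K\in[1,\infty]$. A \emph{tree cover of radius $K$} of a metric space $M$ is a quadruple $(V,G,S,\varphi)$ with the following properties.
\begin{enumerate}
\item[(C1)] $V$ is a metric space in which every ball $B(v,K)$ is a complete $\rr$-tree. Here $B(v,\infty)=V$.
\item[(C2)] The group $G$ acts freely and isometrically on $V$, the map $\varphi\colon V\to M$ is onto, and
\[
d(\varphi(v),\varphi(w))=\inf_{g\in G}d(v,gw)\qquad(v,w\in V).
\]
\item[(C3)] $S\subset V$ is $G$-invariant and meets every ball $B(v,1)$. Whenever $d(v,w)\le K$, we have
\[
\sup_{a\in S\cap B(v,1)}\bigl(d(w,a)-d(v,a)\bigr)=d(v,w).
\]
\end{enumerate}
\end{df}

By (C2), $\varphi$ is $1$-Lipschitz and $G$-invariant. A tree cover of radius $\infty$ is a tree cover of every radius. We use the following part of \cite[Theorem 1]{BP}.

\begin{thm}[Berestovski\u\i--Plaut]\label{thm:BP}
Every complete length space $M$ is the metric quotient of a complete $\rr$-tree by a free isometric action. In particular, there are a complete $\rr$-tree $V$, a group $G$ and a map $\varphi$ satisfying \textup{(C2)}.
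\end{thm}

\begin{lem}\label{lem:cover}
\begin{enumerate}
\item Every complete length space $M$ has a tree cover of radius $\infty$ with $\card(S)\le\dens M$.
\item For every $K\in[1,\infty)$, every finite metric graph $M$ has a tree cover of radius $K$ with $S$ finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $(V',G',\varphi)$ from Theorem \ref{thm:BP}. We choose increasing sequences of subsets $S_n\subset V'$ and subgroups $G_n\subset G'$, all of cardinality at most $\dens M$. Choose $S_1$ so that $\varphi(S_1)$ is dense in $M$. Given $S_n$, choose $G_n$ so large that, for $v,w\in S_n$, the infimum in (C2) may be taken over $G_n$. Let $S_{n+1}$ consist of $G_nS_n$ and the midpoints of all pairs in $S_n$.

Put $S=\bigcup_nS_n$ and $G=\bigcup_nG_n$, and let $V$ be the closure of $S$. Then $V$ is $G$-invariant, complete and closed under midpoints. So it is a complete $\rr$-tree. The formula in (C2) holds on $S$, and hence on $V$ by continuity. Condition (C3) holds because $S$ is dense.

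It remains to see that $\varphi(V)=M$. For $m\in M$, choose $a_n\in S$ with $d(\varphi(a_n),m)<2^{-n}$. Replacing $a_2,a_3,\dots$ successively by $G$-translates, we arrange that $d(a_n,a_{n+1})<2^{1-n}$. Then $\varphi(\lim a_n)=m$.

(2) Subdivide $M$ so that all edges have length at most $1$. Only finitely many non-trivial conjugacy classes of the fundamental group are represented by closed edge paths of length at most $6K$. Free groups are residually finite, so some normal subgroup of finite index avoids these classes. Let $\varphi\colon V\to M$ be the corresponding covering with its path metric. Let $G$ be its deck group and $S$ its vertex set. Path lifting gives (C2).

The graph $V$ has no embedded cycle of length at most $6K$. Hence every geodesic triangle with vertices in $B(v,K)$ is a tripod. It follows that $B(v,K)$ is convex and is a compact $\rr$-tree. Finally, $v$ lies on an edge $[a,b]\subset B(v,1)$. For $w\in B(v,K)$, it therefore lies on $[w,a]$ or on $[w,b]$. This gives (C3).
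\end{proof}

\subsection{The Gromov--Hausdorff distance}
A \emph{correspondence} between $E$ and $Z$ is a set $R\subset E\times Z$ that projects onto both factors. Its \emph{distortion} $\dis R$ is the supremum of $|d(x,x')-d(z,z')|$ over $(x,z),(x',z')\in R$. We have $2\gh(E,Z)=\inf_R\dis R$ (see \cite[Theorem 7.3.25]{BBI}). If $P\subset E'\times E$ is another correspondence, then $R\circ P\subset E'\times Z$ is a correspondence, and $\dis(R\circ P)\le\dis R+\dis P$.

Assume that $R$ and $P$ have finite distortion. For $z,z'\in Z$, put
\[
D_R(z,z')=\sup\{\,d(x,x')\mid x\in R^{-1}(z),\ x'\in R^{-1}(z')\,\}.
\]
The definitions give
\begin{equation}\label{eq:read}
\begin{split}
|D_R(z,z')-d(z,z')|&\le\dis R,\\
|D_{R\circ P}(z,z')-D_R(z,z')|&\le\dis P.
\end{split}
\end{equation}
For the second inequality, note that $P$ restricts to a correspondence between $(R\circ P)^{-1}(z)$ and $R^{-1}(z)$.

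\begin{lem}[\cite{BT}, \cite{BIT}]\label{lem:length}
Clouds, and the non-empty spaces $\cloud_\kappa(X)$, are complete length spaces.
\end{lem}
\begin{proof}
Clouds are complete by \cite{BT}. A limit of spaces of density at most $\kappa$ has, for each $n$, a $1/n$-dense subset of cardinality at most $\kappa$. So $\cloud_\kappa(X)$ is closed in $\cloud(X)$.

Let $R$ be a correspondence of finite distortion between $E$ and $Z$. The pseudometrics $(1-t)d_E+td_Z$ on $R$ form a curve from $E$ to $Z$ of length at most $(\dis R)/2$. If $E$ and $Z$ have cardinality at most $\kappa$, then so has $R$.
\end{proof}

\subsection{Interpolation of metric spaces}
A \emph{bridge} from $A$ to $B$ is a pseudometric space $Z=A\sqcup B$ in which the Hausdorff distance $\lambda(Z)$ between $A$ and $B$ is finite. Neighborhoods are a standard means of joining two sets by a curve in the Hausdorff distance (compare \cite{MW}). We need a version that depends stably on the bridge.

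\begin{lem}\label{lem:bridge}
To every bridge $Z$ from $A$ to $B$ one can assign spaces $J_t(Z)$, $t\in[0,1]$, of density at most $\dens Z$, with the following properties.
\begin{enumerate}
\item $J_0(Z)=A$, $J_1(Z)=B$, and $\gh(J_s(Z),J_t(Z))\le3\lambda(Z)|s-t|$.
\item Let $Z'$ be a bridge from $A'$ to $B'$. Let $R_A\subset A\times A'$ and $R_B\subset B\times B'$ be correspondences such that $R=R_A\cup R_B\subset Z\times Z'$ has distortion at most $\delta$. Then $\gh(J_t(Z),J_t(Z'))\le4\delta$ for all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\widetilde Z$ be the convex set of finitely supported probability measures on $Z$, with the pseudometric
\[
d(\mu,\nu)=\sup_{z\in Z}\Bigl|\sum_{x\in Z}d(x,z)\bigl(\mu(x)-\nu(x)\bigr)\Bigr|.
\]
It is finite and comes from a seminorm. The Dirac measures form an isometric copy of $Z$, and $\dens\widetilde Z\le\dens Z$. For $a\ge0$, put $N_a(A)=\{\mu\in\widetilde Z\mid d(\mu,A)\le a\}$. By moving along segments we see that, for $a,b\ge0$,
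\begin{equation}\label{eq:nbd}
d(\mu,A)\le a+b\quad\text{implies}\quad d(\mu,N_a(A))\le b.
\end{equation}
The same holds for $B$. With $\lambda=\lambda(Z)$, define
\[
J_t(Z)=
\begin{cases}
N_{3t\lambda}(A)&\text{if $0\le t\le1/3$;}\\
N_{(2-3t)\lambda}(A)\cup N_{(3t-1)\lambda}(B)&\text{if $1/3\le t\le2/3$;}\\
N_{(3-3t)\lambda}(B)&\text{if $2/3\le t\le1$.}
\end{cases}
\]
The formulas agree at $1/3$ and $2/3$, because $N_0(B)\subset N_\lambda(A)$ and $N_0(A)\subset N_\lambda(B)$. The sets $J_0(Z)$ and $J_1(Z)$ are the closures of $A$ and $B$. So (1) follows from \eqref{eq:nbd}.

For (2), relate $\mu\in\widetilde Z$ to $\mu'\in\widetilde{Z'}$ if they are the marginals of a finitely supported probability measure on $R$. For related $\mu,\mu'$ and $(z,z')\in R$, the mean distance from $z$ under $\mu$ and that from $z'$ under $\mu'$ differ by at most $\delta$. Hence this relation is a correspondence of distortion at most $2\delta$. So $\widetilde Z\sqcup\widetilde{Z'}$ carries a pseudometric, extending the given ones, in which related measures are at distance at most $\delta$.

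Put $\lambda'=\lambda(Z')$. Then $|\lambda-\lambda'|\le\delta$. Let $\alpha\in[0,1]$, let $\mu\in N_{\alpha\lambda}(A)$, and let $\mu'$ be related to $\mu$. We have $d(\mu',A')\le\alpha\lambda+2\delta\le\alpha\lambda'+3\delta$. By \eqref{eq:nbd}, the distance from $\mu$ to $N_{\alpha\lambda'}(A')$ is at most $4\delta$. The same argument applies to $B$, and with $Z$ and $Z'$ exchanged. This proves (2).
\end{proof}

\section{Constructions of identifiers}\label{sec:const}

In this section we fix a tree cover $(V,G,S,\varphi)$.

\subsection{Identifiers with prescribed symmetry}
The next definition is a variant of Frucht's realization of groups by graphs \cite{Fru}.

\begin{df}\label{df:W}
Let $I$ be the set of orbits $[a,b]$ of the diagonal action of $G$ on $S\times S$. Fix a well-ordering of $I$. Let $W=W_0\sqcup\dots\sqcup W_4$, where $W_0$ and $W_1$ are copies of $S$, $W_2=S\times S$, and $W_3$ and $W_4$ are copies of $I$. We write $a_0,a_1$ for the copies of $a\in S$, and $i_3,i_4$ for those of $i\in I$. Put $s(x)=n$ for $x\in W_n$. Consider the graph on $W$ with edges
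\[
\{a_0,a_1\},\quad\{(a,b),a_0\},\quad\{(a,b),b_1\},\quad\{(a,b),[a,b]_3\},\quad\{i_3,j_4\},
\]
where $a,b\in S$ and $i\le j$ in $I$. Let $\chi(x,y)$ be $1$ on edges and $0$ otherwise. Put $\rho(x,x)=0$ and
\[
\rho(x,y)=1+\frac{2s(x)+2s(y)+\chi(x,y)}{20}\qquad(x\ne y).
\]
\end{df}

The non-zero values of $\rho$ lie in $[1,2]$, so $\rho$ is a metric. The number $\tau=\rho(a_0,a_1)=23/20$ does not depend on $a$. The group $G$ acts isometrically on $W$, fixing $W_3\cup W_4$ pointwise. If $S$ is finite, then so is $W$. Otherwise $\card(W)=\card(S)$.

\begin{lem}\label{lem:aut}
Every isometry $f$ of $(W,\rho)$ onto itself is given by an element of $G$.
\end{lem}
\begin{proof}
For $x\neq y$, the parity of $20\rho(x,y)$ determines $\chi(x,y)$. So $f$ preserves edges and the sums $s(x)+s(y)$. Using three distinct points, we see that $f$ preserves $s$.

We have $i\le i'$ if and only if every neighbor of $i'_3$ in $W_4$ is a neighbor of $i_3$. Thus $f$ induces an order automorphism of the well-ordered set $W_3$, and this must be the identity. Points of $W_4$ are determined by their neighbors, so they are fixed too.

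The edges $\{a_0,a_1\}$ show that $f$ acts on $W_0$ and $W_1$ by the same permutation $\gamma$ of $S$. The remaining edges show that $f(a,b)=(\gamma a,\gamma b)$ and $[\gamma a,\gamma b]=[a,b]$. Fix $a\in S$. For each $b\in S$ there is $g_b\in G$ with $g_ba=\gamma a$ and $g_bb=\gamma b$. Since the action is free, $g_b$ does not depend on $b$.
\end{proof}

For $v\in V$ and $K\in(0,\infty)$, define $h_{v,K}\colon S\to[0,K]$ by
\[
h_{v,K}(a)=\min\{d(v,a),K\}.
\]
We also regard it as a function on $W$, equal to $h_{v,K}(a)$ at $a_0$ and $a_1$, and to $0$ elsewhere. For $L>0$, the \emph{identifier} $W(v,K,L)$ is the set $W$ with the metric
\[
(x,y)\mapsto L\rho(x,y)+h_{v,K}(x)+h_{v,K}(y)\qquad(x\ne y).
\]
Each $g\in G$ is an isometry from $W(v,K,L)$ onto $W(gv,K,L)$. The metrics for $v$ and $v'$ differ by at most $2d(v,v')$.

\begin{lem}\label{lem:rigid}
Let $Q$ be a correspondence between $W(v,K,L)$ and $W(v',K,L)$ with $\dis Q+2K<L/20$. Then $Q$ is the graph of an element of $G$.
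\end{lem}
\begin{proof}
For $(x,x'),(y,y')\in Q$ we have $L|\rho(x,y)-\rho(x',y')|<L/20$. Since $20\rho$ is integer-valued, $\rho(x,y)=\rho(x',y')$. So $Q$ is the graph of an isometry of $(W,\rho)$ onto itself, and Lemma \ref{lem:aut} applies.
\end{proof}

\subsection{Telescopes}
The telescopes of \cite{Ish22} shrink to a point. Ours grow, so that no perturbation of finite size can erase them.

\begin{df}\label{df:T}
Put $L_0=0$ and $L_k=10^k$ for $k\in\nn$. Let $T=\{o\}\sqcup(W\times\nn)$. We also write $o=(w,0)$ for any $w\in W$, and we call $k$ the \emph{level} of $(w,k)$. For $y=(w,k)$ and $y'=(w',l)$, put
\[
\Delta(y,y')=|L_k-L_l|+\min\{L_k,L_l\}\,\rho(w,w').
\]
For $v\in V$, put $h_v(o)=0$, and $h_v(w,k)=h_{v,k}(w)$ for $k\ge1$. Define $d_v(y,y)=0$ and
\[
d_v(y,y')=\Delta(y,y')+h_v(y)+h_v(y')\qquad(y\ne y').
\]
We write $T_v=(T,d_v)$.
\end{df}

Let us check the triangle inequality for $\Delta$, with end points $(w,k)$, $(w'',n)$ and middle point $(w',l)$. Put $m=\min\{L_k,L_n\}$. If $L_l\ge m$, it follows from the triangle inequalities in $\rr$ and in $(W,\rho)$. If $L_l<m$, it follows from
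\begin{align*}
|L_k-L_l|+|L_l-L_n|&=|L_k-L_n|+2(m-L_l),\\
m\rho(w,w'')&\le L_l\rho(w,w')+L_l\rho(w',w'')+2(m-L_l).
\end{align*}
So $\Delta$ and $d_v$ are metrics.

The $k$-th level of $T_v$ is $W(v,k,L_k)$. A point of level $k$ is at distance at least $0.9L_k$ from every other point. Acting on each level and fixing $o$, an element $g\in G$ is an isometry from $T_v$ onto $T_{gv}$. Moreover,
\begin{equation}\label{eq:dv}
\|d_v-d_{v'}\|\le2d(v,v').
\end{equation}

\begin{prop}\label{prop:tele}
Let $Q$ be a correspondence of finite distortion between $T_v$ and itself. Then there are $g\in G$ and $k_0\in\nn$ with the following property: if $(y,y')\in Q$ and one of $y,y'$ has level at least $k_0$, then $y'=gy$.
\end{prop}
\begin{proof}
Put $c=\dis Q$ and choose $(o,z)\in Q$. Every $(y,y')\in Q$ satisfies
\[
|d_v(o,y)-d_v(o,y')|\le c+d_v(o,z).
\]
On level $k$, the function $d_v(o,\cdot)$ takes values in $[L_k,L_k+k]$. The gaps between these intervals tend to infinity. So there is $k_0$ such that $y$ and $y'$ have the same level whenever one of them has level at least $k_0$. Enlarge $k_0$ so that $c+2k+1<L_k/20$ for all $k\ge k_0$.

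By Lemma \ref{lem:rigid}, on each level $k\ge k_0$ the correspondence $Q$ is the graph of some $g_k\in G$. Comparing the pair $(w,k)$, $(w,k+1)$ with its image gives
\[
L_k\,\rho(g_kw,g_{k+1}w)\le c+2k+1<L_k.
\]
Hence $g_kw=g_{k+1}w$ for all $w\in W$.
\end{proof}

\begin{lem}\label{lem:sep}
Let $y,y'\in T$, and let $n$ exceed both of their levels. Then there is a point $z$ of level $n$ with
\[
d_v(y,y')\le3\,|d_v(y,z)-d_v(y',z)|.
\]
\end{lem}
\begin{proof}
We may assume that $y\ne y'$, that $y=(w,k)$ with $k\ge1$, and that $y'$ has level $l\le k$. Take $z=(w,n)$. Then $\Delta(y,z)=L_n-L_k$. If $l<k$, then $\Delta(y',z)\ge L_n-L_k/10$. If $l=k$, then $\Delta(y',z)\ge L_n$. Since $h_v(y)\le k\le L_k/10$, we obtain
\[
d_v(y',z)-d_v(y,z)\ge0.8L_k.
\]
On the other hand, $d_v(y,y')\le2L_k+2k\le2.2L_k$.
\end{proof}

\section{Neighborhood retracts}\label{sec:local}

This section contains the proofs of Theorems \ref{thm:local}, \ref{thm:wild} and \ref{thm:compact}. We first recover a point of $V$ from an inexact copy of its truncated distance function.

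\begin{prop}\label{prop:decode}
Let $\eta\in(0,1]$ and $K=10/\eta$. Let $(V,G,S,\varphi)$ be a tree cover of radius $K$. Let $U$ be the set of all $u\colon S\to\rr$ such that $\|u-h_{v,K}\|<1$ for some $v\in V$.
\begin{enumerate}
\item If $\|h_{v,K}-h_{w,K}\|\le3$, then $\|h_{v,K}-h_{w,K}\|=d(v,w)$.
\item There is a map $p\colon U\to V$ such that $p(h_{v,K})=v$ and $p(u\circ g^{-1})=gp(u)$ for all $v\in V$, $u\in U$ and $g\in G$, and
\[
d(p(u),p(u'))\le(1+\eta)\|u-u'\|\quad\text{whenever }\|u-u'\|\le1.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) The inequality $\le$ is clear. If $a\in S\cap B(v,1)$, then $h_{w,K}(a)\le4<K$. So neither function is truncated at $a$, and $d(v,w)\le5$. Now (C3) gives the reverse inequality.

(2) Put $\psi(t)=t+\eta\max\{t-1,0\}$. For $u\in U$, define
\[
A_u=\{a\in S\mid u(a)<K-1\},\qquad
F_u(w)=\sup_{a\in A_u}\bigl(d(w,a)-\psi(u(a))\bigr).
\]
Choose $v$ with $\|u-h_{v,K}\|<1$, and put $B=B(v,K)$. If $a\in A_u$, then $h_{v,K}(a)<K$. Hence $a\in B$ and $|u(a)-d(v,a)|<1$. If $a\in S\cap B(v,1)$, then $a\in A_u$ and $\psi(u(a))\le d(v,a)+2$. By (C3) and $\psi(t)\ge t$, we get
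\begin{equation}\label{eq:F}
d(v,w)-2\le F_u(w)\le d(v,w)+1\qquad(w\in B).
\end{equation}
For $w\notin B$, any $a\in S\cap B(v,1)$ gives $F_u(w)\ge K-4>F_u(v)$. By Lemma \ref{lem:center} applied to $B$, the function $F_u$ has a unique minimum point $p(u)$ on $V$, and
\begin{equation}\label{eq:cone}
F_u(w)=F_u(p(u))+d(w,p(u))\qquad(w\in B).
\end{equation}
By \eqref{eq:F}, we have $d(v,p(u))\le3$.

The definition of $F_u$ involves no choices, so $p$ is equivariant. If $u=h_{v,K}$, then (C3) gives $F_u=d(v,\cdot)$ on $B$. Hence $p(h_{v,K})=v$.

Now let $u'\in U$ with $\delta=\|u-u'\|\le1$, and let $w\in B$. If $a\in A_u$ and $d(v,a)>6/\eta$, then $u(a)-1>4/\eta$. This gives $\psi(u(a))>d(v,a)+3$, and so
\[
d(w,a)-\psi(u(a))<d(v,w)-3.
\]
By \eqref{eq:F}, such points $a$ may be omitted from the supremum defining $F_u(w)$. The other points of $A_u$ satisfy $u'(a)<6/\eta+2<K-1$, so they belong to $A_{u'}$. Since $\psi$ is $(1+\eta)$-Lipschitz,
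\[
F_u(w)\le F_{u'}(w)+(1+\eta)\delta\qquad(w\in B).
\]
Choose $v'$ with $\|u'-h_{v',K}\|<1$. By (1), $d(v,v')\le3$. Thus $p(u')\in B(v,6)\subset B$. Taking $w=p(u')$ and using \eqref{eq:cone}, we obtain
\[
F_u(p(u))+d(p(u),p(u'))\le F_{u'}(p(u'))+(1+\eta)\delta.
\]
The same inequality holds with $u$ and $u'$ exchanged. Adding the two finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
After multiplying all metrics by $1/r$, we may assume that $r=1$. Put $K=10/\eta$ and $L=100K$, so that $\epsilon=100L$. By Lemma \ref{lem:cover}, there is a tree cover $(V,G,S,\varphi)$ of $M$ of radius $K$ with $\card(S)\le\dens M$. If $M$ is a finite metric graph, we take $S$ finite.

\emph{Attaching the identifier.}
Let $Y$ be a maximal subset of $X$ whose distinct points are at distance at least $10L$. Fix $y_0\in Y$, and put $Z=(Y\setminus\{y_0\})\sqcup W$. For $v\in V$, let $Z_v$ be the set $Z$ with the following distances. On $Y\setminus\{y_0\}$ we use the metric of $X$. On $W$ we use that of $W(v,K,L)$. For $y\in Y\setminus\{y_0\}$ and $w\in W$, we put $d(y,w)=d(y,y_0)$.

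The identifier has diameter at most $3L$. So $Z_v$ is a metric space, and
\[
\gh(Z_v,X)\le\gh(Z_v,Y)+\gh(Y,X)\le12L.
\]
If $X$ is compact and $S$ is finite, then $Z$ is finite.

The spaces $Z_w$ and $Z_{gw}$ are isometric, and $\gh(Z_v,Z_{gw})\le d(v,gw)$. By (C2),
\[
\gh(Z_v,Z_w)\le d(\varphi(v),\varphi(w)).
\]
Hence $\sigma(\varphi(v))=Z_v$ defines a $1$-Lipschitz map $\sigma\colon M\to\cloud(X)$. Property (1) holds because $12L+1<\epsilon$.

\emph{Recognizing the identifier.}
Let $Q$ be a correspondence between $Z_v$ and $Z_{v'}$ with $\dis Q<8$. Every point of $W$ has another point at a distance in $[L,3L]$. All distances from a point outside $W$ are $0$ or at least $10L$. So $Q$ never relates a point of $W$ to a point outside $W$, in either order. Since $8+2K<L/20$, Lemma \ref{lem:rigid} shows that
\begin{equation}\label{eq:graph}
Q\cap(W\times W)\text{ is the graph of some }g\in G.
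\end{equation}

This implies that $\sigma$ is isometric. Put $\ell=d(\varphi(v),\varphi(v'))\le1$, and suppose that $\dis Q<2\ell$. Comparing the pairs $a_0,a_1$ with their images under $g$ gives $\|h_{v,K}-h_{g^{-1}v',K}\|<\ell$. By Proposition \ref{prop:decode}(1), $d(v,g^{-1}v')<\ell$. This contradicts (C2).

\emph{The retraction.}
Let $E\in\nbd$. Call a correspondence $R\subset E\times Z$ \emph{admissible} if its distortion with respect to some $Z_v$ is less than $4$. For such $R$, define
\[
u_R(a)=\tfrac12\bigl(D_R(a_0,a_1)-\tau L\bigr)\qquad(a\in S).
\]
If $R$ and $R'$ are admissible, the previous step applies to $Q=R'\circ R^{-1}$. It gives $g\in G$ with $R'^{-1}(gw)=R^{-1}(w)$ for all $w\in W$. Hence $u_{R'}=u_R\circ g^{-1}$.

Since $E\in\nbd$, some admissible $R$ has distortion less than $2$. For this $R$ we have $u_R\in U$, by \eqref{eq:read}. As $U$ is $G$-invariant, $u_R\in U$ for every admissible $R$. Therefore
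\[
\pi(E)=\varphi(p(u_R))
\]
is defined and does not depend on $R$. If $E=Z_v$ and $R$ is the diagonal, then $u_R=h_{v,K}$. So $\pi\circ\sigma=\id_M$.

Finally, let $E,E'\in\nbd$. If $\gh(E,E')\ge1$, the Lipschitz inequality holds because $M$ has diameter at most $1$. Otherwise, let $P\subset E'\times E$ be any correspondence with $\dis P<2$. Let $R\subset E\times Z$ be admissible with distortion less than $2$. Then $R\circ P$ is admissible for $E'$, and $\|u_{R\circ P}-u_R\|\le(\dis P)/2<1$ by \eqref{eq:read}. Proposition \ref{prop:decode} gives
\[
d(\pi(E),\pi(E'))\le(1+\eta)(\dis P)/2.
\]
Taking the infimum over $P$ proves property (2).
\end{proof}

The points with contractible neighborhoods in Theorem \ref{thm:wild} come from rounding distances.

\begin{lem}\label{lem:tame}
Let $\theta>0$, and let $X$ be a metric space whose distances all lie in $\theta\zz$. Then every open ball centered at $X$ with radius $r\in(0,\theta/8]$ is contractible.
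\end{lem}
\begin{proof}
Let $(E,e)$ lie in the ball. A correspondence between $E$ and $X$ of distortion less than $2r$ is the graph of a surjection $f\colon E\to X$. The pseudometric $\bar e(x,y)=d(f(x),f(y))$ differs from $e$ by less than $\theta/4$. So it is the rounding of $e$ to the nearest multiple of $\theta$, and it does not depend on $f$.

Put $E_t=(E,(1-t)e+t\bar e)$. This curve joins $E$ to $X$ inside the ball, and $\gh(E_s,E_t)\le r|s-t|$. Let $(E',e')$ be another space in the ball, and let $P$ be a correspondence between $E$ and $E'$ with $\dis P<\theta/2$. On related pairs, $\bar e$ and $\bar e'$ differ by less than $\theta$, so they agree. Hence $\gh(E_t,E'_t)\le\gh(E,E')$. Thus $(E,t)\mapsto E_t$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Choose $(X,d)\in O$ and $\epsilon>0$ such that $O$ contains the $\epsilon$-ball centered at $X$. Put $\eta=1$ and $r=10^{-5}\epsilon$. Let $M$ be the Hawaiian earring formed by circles $C_n$ of length $r/n$, $n\in\nn$, glued at a point $m_0$. With its path metric, $M$ is a compact length space of diameter at most $r$.

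Apply Theorem \ref{thm:local}. Every neighborhood of $\sigma(m_0)$ contains some loop $\sigma(C_n)$. This loop is not null-homotopic in $\nbd$, because $\pi\circ\sigma=\id_M$ and $C_n$ is a retract of $M$. So $O$ is not locally simply connected at $\sigma(m_0)$.

For small $\theta>0$, the metric space $(X,\theta\lceil d/\theta\rceil)$ belongs to $O$, and Lemma \ref{lem:tame} applies to it. When working in $\cloud_\kappa$, we first replace $X$ by a dense subset of cardinality at most $\kappa$.

No homeomorphism of $O$ takes one of these two points to the other. The last assertion holds because absolute neighborhood retracts are locally contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
In each part we apply Theorem \ref{thm:local} to a compact space $X$ and a circle $M=\rr/\ell\zz$, so that $\sigma(M)\subset\grsp$. In (1) and (3), we fix $X$ and $\epsilon$ such that $O$ contains the $\epsilon$-ball of $\grsp$ centered at $X$.

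(1) Suppose that $i$ and $j$ exist. Take $\eta=1$. Choose $\alpha>0$ such that $j$ maps points at distance at most $\alpha$ to points at distance less than $r$. Since $r$ does not depend on $\ell$, we can take $\ell\le r$ so small that $i(\sigma(M))$ has diameter at most $\alpha$. Then
\[
(m,t)\mapsto\pi\Bigl(j\bigl((1-t)\,i(\sigma(m))+t\,i(\sigma(0))\bigr)\Bigr)
\]
is a well-defined contraction of the circle. This is impossible.

(2) Suppose that $i$ and $j$ are controlled by $\omega$, where $\omega\ge1$, and that $j\circ i$ moves points by at most $c$. Put $b=\max\{c,\omega(\omega(1))\}$, and take an integer $\ell>8b$. Let $\eta=1$, and choose $\epsilon$ so large that $r>\ell+c+\omega(\omega(\ell))$. Take an integer $N\ge\omega(\ell)$. For $k\in\zz/\ell\zz$ and $0\le n\le N$, put
\[
x_{k,n}=(1-n/N)\,i(\sigma(k))+(n/N)\,i(\sigma(0)).
\]
Then $\gh(j(x_{k,n}),\sigma(0))\le\omega(\omega(\ell))+c<r$. So we can define $m_{k,n}=\pi(j(x_{k,n}))$. Put also $m_{k,-1}=k$.

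Adjacent entries of the array $(m_{k,n})$ are at distance at most $2b<\ell/4$. Join them by shortest arcs. Each square of the array gives a loop shorter than $\ell$, which is null-homotopic. Hence all rows give loops of the same degree. But the row $n=-1$ has degree $1$, and the row $n=N$ is constant. This is a contradiction.

(3) Take $\eta=1/10$ and $\ell=r$. The open $r$-ball of $\grsp$ centered at $\sigma(0)$ contains $\sigma(M)$ and lies in $\nbd$. It retracts onto a circle, so it is not simply connected.

The ball of radius $0.4\ell$ centered at $\sigma(0)$ contains $\sigma(0.39\ell)$ and $\sigma(0.61\ell)$. Let $E$ be the midpoint of any geodesic joining these two points. It is at distance $0.11\ell$ from both. Hence $E\in\nbd$ and $\pi(E)\in[0.489\ell,0.511\ell]$. It follows that
\[
\gh(E,\sigma(0))\ge0.489\ell/1.1>0.4\ell.
\]
So this ball is not weakly convex.

The final assertions follow from (1) and (2), since $\grsp$ embeds isometrically into a Banach space as a closed subset.
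\end{proof}

\section{Deformation retracts}\label{sec:global}

We now prove Theorem \ref{thm:global} and Corollary \ref{cor:class}. Fix a complete length space $M$ and a tree cover $(V,G,S,\varphi)$ as in Lemma \ref{lem:cover}(1). Let $T_v$ be the telescopes of Definition \ref{df:T}. They have cardinality at most $\dens M$. By \eqref{eq:dv}, they all lie in one cloud, which we denote by $\cloud$.

\begin{lem}\label{lem:decodeinf}
Let $U_\infty$ be the set of all $u\colon S\to\rr$ at finite uniform distance from the functions $d(v,\cdot)|_S$. There is a $1$-Lipschitz map $p\colon U_\infty\to V$ such that $p(d(v,\cdot)|_S)=v$ and $p(u\circ g^{-1})=gp(u)$.
\end{lem}
\begin{proof}
The function $F_u(w)=\sup_{a\in S}(d(w,a)-u(a))$ is finite. Let $p(u)$ be its minimum point, given by Lemma \ref{lem:center}. Equivariance is clear. If $u=d(v,\cdot)|_S$, then $F_u=d(v,\cdot)$ by (C3), so $p(u)=v$. For $q=p(u)$ and $q'=p(u')$, Lemma \ref{lem:center} gives
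\[
2d(q,q')=F_u(q')-F_u(q)+F_{u'}(q)-F_{u'}(q')\le2\|u-u'\|.\qedhere
\]
\end{proof}

\begin{df}\label{df:marking}
Let $E\in\cloud$. For a correspondence $R\subset E\times T$, we write $\dis_vR$ for its distortion with respect to $d_v$. We call $R$ a \emph{marking} of $E$ if $\dis_vR<\infty$. By \eqref{eq:dv}, this condition does not depend on $v$. Two markings $R$ and $R'$ of $E$ are \emph{parallel}, written $R\sim R'$, if $R^{-1}(z)=R'^{-1}(z)$ for all $z$ of sufficiently high level. For a marking $R$, define
\[
u_R(a)=\frac12\limsup_{k\to\infty}\Bigl(D_R\bigl((a_0,k),(a_1,k)\bigr)-\tau L_k\Bigr)\qquad(a\in S).
\]
\end{df}

We have $d_v((a_0,k),(a_1,k))=\tau L_k+2d(v,a)$ for $k\ge d(v,a)$. So \eqref{eq:read} gives $|u_R(a)-d(v,a)|\le(\dis_vR)/2$. Thus $u_R\in U_\infty$, and we put
\[
v(R)=p(u_R).
\]
Parallel markings give the same function $u_R$, and hence the same point $v(R)$.

\begin{lem}\label{lem:marking}
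Let $R$ be a marking of $E\in\cloud$.
\begin{enumerate}
\item Every marking $R'$ of $E$ is parallel to $g\circ R$ for some $g\in G$, and then $v(R')=gv(R)$.
\item Let $P\subset E'\times E$ be a correspondence of finite distortion. Then
\[
d(v(R\circ P),v(R))\le(\dis P)/2.
\]
Moreover, $R_1\sim R$ implies $R_1\circ P\sim R\circ P$, and $R_2\sim R\circ P$ implies $R_2\circ P^{-1}\sim R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Proposition \ref{prop:tele} to $R'\circ R^{-1}$. It gives $g\in G$ with $R'^{-1}(gz)=R^{-1}(z)$ for all $z$ of high level. So $R'\sim g\circ R$ and $u_{R'}=u_R\circ g^{-1}$.

(2) The inequality follows from \eqref{eq:read} and Lemma \ref{lem:decodeinf}. Composition with $P$ or $P^{-1}$ preserves parallelism, by definition. It remains to see that $\widehat R=R\circ P\circ P^{-1}$ is parallel to $R$. It is a marking that contains $R$. Given $(x,z)\in\widehat R$, choose $(x,z')\in R$. Then $d_v(z,z')\le\dis_v\widehat R$. If $z$ has level $k$ and $0.9L_k>\dis_v\widehat R$, this forces $z'=z$.
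\end{proof}

To build the homotopy, we need a bridge from $E$ to $T_{v(R)}$ that does not depend on the choice of a marking. We obtain it by using all parallel markings at once. The next lemma makes this possible.

\begin{lem}\label{lem:mixed}
Let $R_1\sim R_2$ be markings of $E$, and let $v\in V$. For all $(x_1,y_1)\in R_1$ and $(x_2,y_2)\in R_2$, we have
\[
|d(x_1,x_2)-d_v(y_1,y_2)|\le4(\dis_vR_1+\dis_vR_2).
\]
\end{lem}
\begin{proof}
Put $c=\dis_vR_1+\dis_vR_2$, and choose $y$ with $(x_2,y)\in R_1$. For every $z$ of high level there is $x\in R_1^{-1}(z)=R_2^{-1}(z)$. Comparing both $d_v(y,z)$ and $d_v(y_2,z)$ with $d(x_2,x)$, we get $|d_v(y,z)-d_v(y_2,z)|\le c$. By Lemma \ref{lem:sep}, $d_v(y,y_2)\le3c$. Since $|d(x_1,x_2)-d_v(y_1,y)|\le c$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:bridge}
Let $R$ be a marking of $E$, and put $v=v(R)$. For $x\in E$ and $y\in T$, put
\[
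\beta_R(x,y)=\inf\bigl\{\,d(x,x_1)+4\dis_vR_1+d_v(y_1,y)\,\bigr\},
\]
where the infimum is over all $R_1\sim R$ and $(x_1,y_1)\in R_1$. Then the following hold.
\begin{enumerate}
\item The functions $d$, $d_v$ and $\beta_R$ make $E\sqcup T$ a bridge $Z(R)$ from $E$ to $T_v$, with $\lambda(Z(R))\le4\dis_vR$.
\item Up to an isometry that respects the two parts, $Z(R)$ does not depend on the marking $R$.
\item Let $P\subset E'\times E$ be a correspondence of finite distortion $\delta$. Then the union of $P$ and the diagonal of $T$ is a correspondence between $Z(R\circ P)$ and $Z(R)$ of distortion at most $10\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The function $\beta_R$ is $1$-Lipschitz in each variable. Let $x,x'\in E$ and $y\in T$. For $R_1,R_2\sim R$ and $(x_i,y_i)\in R_i$, Lemma \ref{lem:mixed} gives
\begin{align*}
d(x,x')\le{}&d(x,x_1)+4\dis_vR_1+d_v(y_1,y)\\
&+d(x',x_2)+4\dis_vR_2+d_v(y_2,y).
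\end{align*}
Hence $d(x,x')\le\beta_R(x,y)+\beta_R(x',y)$. In the same way, $d_v(y,y')\le\beta_R(x,y)+\beta_R(x,y')$. So we obtain a pseudometric. The bound on $\lambda(Z(R))$ holds because $\beta_R\le4\dis_vR$ on $R$.

(2) Let $R'$ be another marking, and take $g$ from Lemma \ref{lem:marking}(1). Then $g$ is an isometry from $T_{v(R)}$ onto $T_{v(R')}$. Composition with $g$ is a bijection from the markings parallel to $R$ onto those parallel to $R'$, and $\dis_{gv}(g\circ R_1)=\dis_vR_1$. Therefore $\beta_{R'}(x,gy)=\beta_R(x,y)$.

(3) Put $v'=v(R\circ P)$. By Lemma \ref{lem:marking}(2) and \eqref{eq:dv}, we have $\|d_v-d_{v'}\|\le\delta$. Let $(x',x)\in P$ and $y\in T$. Given $R_1\sim R$ and $(x_1,y_1)\in R_1$, choose $(x_1',x_1)\in P$. Then $(x_1',y_1)$ belongs to the marking $R_1\circ P$, which is parallel to $R\circ P$. Also $\dis_{v'}(R_1\circ P)\le\dis_vR_1+2\delta$. Hence
\[
\beta_{R\circ P}(x',y)\le d(x,x_1)+4\dis_vR_1+d_v(y_1,y)+10\delta.
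\]
So $\beta_{R\circ P}(x',y)\le\beta_R(x,y)+10\delta$. The same argument with $P^{-1}$, using the last assertion of Lemma \ref{lem:marking}(2), gives the reverse estimate. Distances within either part change by at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The spaces $T_w$ and $T_{gw}$ are isometric. So \eqref{eq:dv} and (C2) give $\gh(T_v,T_w)\le d(\varphi(v),\varphi(w))$. Thus $\sigma(\varphi(v))=T_v$ defines a $1$-Lipschitz map $\sigma\colon M\to\cloud$.

For $E\in\cloud$, choose a marking $R$ and put
\[
\pi(E)=\varphi(v(R)),\qquad H(E,t)=J_t(Z(R)).
\]
By Lemma \ref{lem:marking}(1) and Proposition \ref{prop:bridge}(2), neither depends on $R$. Let $P\subset E'\times E$ be a correspondence of finite distortion. Lemma \ref{lem:marking}(2), Proposition \ref{prop:bridge}(3) and Lemma \ref{lem:bridge}(2) give
\[
d(\pi(E),\pi(E'))\le(\dis P)/2,\qquad
\gh(H(E,t),H(E',t))\le40\dis P.
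\]
So $\pi$ is $1$-Lipschitz and $H(\cdot,t)$ is $80$-Lipschitz. In particular, both respect the identification of spaces at distance zero. By Lemma \ref{lem:bridge}(1),
\[
\gh(H(E,t),H(E',t'))\le3\lambda(Z(R))\,|t-t'|+80\,\gh(E,E').
\]
Hence $H$ is continuous. The same lemma gives $H(E,0)=E$ and $H(E,1)=T_{v(R)}=\sigma(\pi(E))$.

Finally, let $E=T_v$, and let $R$ be the diagonal. Then $u_R=d(v,\cdot)|_S$, so $v(R)=v$. Thus $\pi\circ\sigma=\id_M$. Since $\pi$ and $\sigma$ are both $1$-Lipschitz, $\sigma$ is an isometric embedding. Moreover, $\dis_vR=0$. So $\lambda(Z(R))=0$, and $H(T_v,t)=T_v$ for all $t$.
\end{proof}

The last lemma is a standard application of the nerve theorem. We include a proof for completeness.

\begin{lem}\label{lem:CW}
Every connected CW complex is homotopy equivalent to a complete length space.
\end{lem}
\begin{proof}
By \cite[Theorem 2C.5]{Hat}, it suffices to treat a connected simplicial complex $\Sigma$. Let $I$ be its vertex set. Let $\Omega$ be the set of all $x\in c_0(I)$ such that some $x_i$ exceeds $1/2$ and $\{i\mid x_i\ge1/2\}$ is a simplex of $\Sigma$. This set is open, and it is covered by the open sets $\Omega_i=\{x\in\Omega\mid x_i>1/2\}$.

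For a finite non-empty $J\subset I$, the set $\bigcap_{i\in J}\Omega_i$ is non-empty exactly when $J$ is a simplex. In that case it is star-shaped about the indicator function of $J$. By the nerve theorem \cite[Corollary 4G.3]{Hat}, $\Omega$ is homotopy equivalent to $\Sigma$.

Note that $0\notin\Omega$. Let $\delta(x)$ be the distance from $x$ to the complement of $\Omega$. Give $\Omega$ the length metric obtained by weighting arc length by $1/\delta$. Along a curve of weighted length $s$ that starts at $x$, the function $\delta$ stays between $e^{-s}\delta(x)$ and $e^s\delta(x)$. Hence this metric induces the norm topology. Its Cauchy sequences are Cauchy in norm and stay away from the complement of $\Omega$. So it is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Theorem \ref{thm:global} gives the ``if'' parts of (1) and (2). A $1$-Lipschitz retract of a complete length space is again a complete length space. So Lemma \ref{lem:length} gives the converse in (1).

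For the spaces $\cloud_\kappa(X)$, the converse in (2) is Lemma \ref{lem:length} itself. For a whole cloud, let $f\colon Y\to\cloud(X)$ be a homotopy equivalence from a topological space $Y$, with homotopy inverse $f'$. Let $\Phi$ be a homotopy from the identity to $f\circ f'$. Choose cardinals $\kappa_1\le\kappa_2\le\cdots$ such that
\[
f(Y)\subset\cloud_{\kappa_1}(X),\qquad
\Phi(\cloud_{\kappa_n}(X)\times[0,1])\subset\cloud_{\kappa_{n+1}}(X).
\]
The union of the $\cloud_{\kappa_n}(X)$ is a length space, so its closure is a complete length space. This closure contains $f(Y)$ and is invariant under $\Phi$. Hence it is homotopy equivalent to $Y$.

Statement (3) follows from (2), Lemma \ref{lem:CW}, and the theorem of Bing \cite{Bin} and Moise \cite{Moi} that every Peano continuum has a compatible geodesic metric.
\end{proof}

\section{Table of symbols}\label{sec:table}

\begin{center}
\begin{tabular}{|l|p{0.66\textwidth}|}
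\hline
Symbol&Meaning\\
\hline\hline
$\gh$, $\grsp$&Gromov--Hausdorff distance; space of compact metric spaces.\\ \hline
$\cloud(X)$, $\cloud_\kappa(X)$&Cloud of $X$; its part of density at most $\kappa$.\\ \hline
$(V,G,S,\varphi)$&Tree cover (Definition \ref{df:cover}).\\ \hline
$D_R(z,z')$&Supremum of the distances between the fibers of $R$ over $z$ and $z'$.\\ \hline
$\lambda(Z)$, $J_t(Z)$&Hausdorff distance across a bridge; interpolating spaces (Lemma \ref{lem:bridge}).\\ \hline
$(W,\rho)$, $\tau$&Space with isometry group $G$ (Definition \ref{df:W}); $\tau=23/20$.\\ \hline
$h_{v,K}$&Distance from $v$, truncated at $K$.\\ \hline
$W(v,K,L)$&Identifier of $v$ at scale $L$.\\ \hline
$T_v$, $d_v$, $L_k$&Telescope, its metric and its scales (Definition \ref{df:T}).\\ \hline
$u_R$, $p(u)$&Function read through $R$; center of $u$ in $V$.\\ \hline
$R\sim R'$, $\dis_vR$&Parallel markings; distortion with respect to $d_v$ (Definition \ref{df:marking}).\\ \hline
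$Z(R)$&Bridge of a marked space (Proposition \ref{prop:bridge}).\\ \hline
\end{tabular}
\end{center}

\end{document}
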